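\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\title[Boundary layers for Lane--Emden systems]{A Short Construction of Boundary Layers for Supercritical Lane--Emden Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper concerns the Dirichlet problem
\[
-\Delta u_1=|u_2|^{p-1}u_2,\quad -\Delta u_2=|u_1|^{q-1}u_1\ \text{ in } D,\qquad u_1=u_2=0\ \text{ on }\partial D,
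\]
in rotationally invariant domains $D\subset\R^N$. Guo, Liu and Peng found positive solutions that concentrate along $k$-dimensional submanifolds of $\partial D$ as $(p,q)$ tends from below to a point $(p_0,q_0)$ of the critical hyperbola of dimension $n=N-k$.

We give a short proof of their theorem. One application of Schauder's theorem finds the profiles and the parameters of the bubbles together, and a Pohozaev identity supplies the equations for the parameters. The proof needs no expansion of projected bubbles, no linear theory depending on the small parameter, no rate for the error and no energy expansion. It covers the whole hyperbola, including $p_0=\frac n{n-2}$ and $p_0\le1$.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Backgrounds}
Let $D\subset\R^N$ be a smooth bounded domain. The solvability of the Lane--Emden system
\begin{equation}\label{LE}
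\begin{cases}
-\Delta u_1=|u_2|^{p-1}u_2&\text{in } D,\\
-\Delta u_2=|u_1|^{q-1}u_1&\text{in } D,\\
u_1=u_2=0&\text{on }\partial D
\end{cases}
\end{equation}
changes at the hyperbola $\frac1{p+1}+\frac1{q+1}=\frac{N-2}N$. Below it there is a positive solution whenever $pq\ne1$; see the survey \cite{BST}. On and above it, star-shaped domains carry no positive solution \cite{M,V}. Guerra \cite{G} and Choi and Kim \cite{CK} described the blow-up of least energy solutions near the hyperbola. Kim and Pistoia \cite{KP} constructed solutions with several interior bubbles.

In the supercritical range, solutions may concentrate on sets of positive dimension. For the single equation, Ackermann, Clapp and Pistoia \cite{ACP} obtained layers along products of spheres in $\partial D$, by passing to a weighted problem in fewer variables. Guo, Liu and Peng \cite{GLP} extended this result to \eqref{LE} by a Lyapunov--Schmidt reduction in Sobolev spaces. They estimate the projected bubbles, invert the linearized operator uniformly, bound the error and expand the reduced energy. Each of these steps distinguishes two ranges of exponents. We know of no other proof of their theorem, and our purpose is to give a simpler one.

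\subsection{Setting and assumptions}
Let $n\ge3$, let $\Omega\subset\R^n$ be a smooth bounded domain with inward unit normal $\nu$, and let $a\in C^2(\overline\Omega)$ be positive. We study
\begin{equation}\label{eq}
\begin{cases}
-\dv(a\nabla u)=a|v|^{p-1}v&\text{in }\Omega,\\
-\dv(a\nabla v)=a|u|^{q-1}u&\text{in }\Omega,\\
u=v=0&\text{on }\partial\Omega
\end{cases}
\end{equation}
under the hypothesis of \cite{GLP} on the weight:

\smallskip\noindent
{\bf (a)} The points $\tilde\xi_1,\dots,\tilde\xi_\kappa\in\partial\Omega$ are distinct non-degenerate critical points of $a|_{\partial\Omega}$, and $\partial_\nu a(\tilde\xi_i)>0$ for each $i$.
\smallskip

The exponents are $p=p_0-\alpha\ep$ and $q=q_0-\beta\ep$, where $\ep>0$ is small and
\begin{equation}\label{hyp}
0<p_0\le q_0,\qquad \frac1{p_0+1}+\frac1{q_0+1}=\frac{n-2}n,\qquad
\theta:=\frac{n\alpha}{(p_0+1)^2}+\frac{n\beta}{(q_0+1)^2}>0 .
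\end{equation}
One of $\alpha,\beta$ may be negative. The condition $\theta>0$ says that the hyperbola is approached transversally from the subcritical side, because
\begin{equation}\label{theta}
\theta_\ep:=\frac n{p+1}+\frac n{q+1}-(n-2)=\theta\ep+o(\ep).
\end{equation}

To relate \eqref{eq} to \eqref{LE}, take positive integers $k_1,\dots,k_m$ with sum $k$, where $m\le n$, and put $N=n+k$. Suppose that $x^1,\dots,x^m>0$ on $\overline\Omega$. For $y^j\in\R^{k_j+1}$ and $z\in\R^{n-m}$ set
\begin{equation}\label{D}
\pi(y^1,\dots,y^m,z)=(|y^1|,\dots,|y^m|,z),\qquad D=\pi^{-1}(\Omega),\qquad a(x)=\prod_{j=1}^m(x^j)^{k_j}.
\end{equation}
Then $\Delta(w\circ\pi)=(a^{-1}\dv(a\nabla w))\circ\pi$. Thus solutions of \eqref{eq} lift to solutions of \eqref{LE}, with exponents that are supercritical in $\R^N$.

\subsection{Main results}
Let $(U,V)$ be the ground state of
\[
-\Delta U=V^{p_0},\qquad -\Delta V=U^{q_0}\qquad\text{in }\R^n
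\]
that is positive, radial and decreasing, with $U(0)=1$; see \cite{L,HV}. Put
\[
\sigma=\frac n{q_0+1},\qquad \tau=\frac n{p_0+1},\qquad p^*=\frac n{\sigma+1},\qquad q^*=\frac n{\tau+1}.
\]
Then $\sigma+\tau=n-2$, $p_0\tau=\sigma+2$ and $q_0\sigma=\tau+2$. The bubbles are
\[
U_{\xi,\delta}(x)=\delta^{-\sigma}U\Big(\frac{x-\xi}\delta\Big),\qquad
V_{\xi,\delta}(x)=\delta^{-\tau}V\Big(\frac{x-\xi}\delta\Big),
\]
and their scale will be of order
\begin{equation}\label{rate}
\delta(\ep)=\begin{cases}
\ep^{\frac{n-1}{n-2}}&\text{if }p_0>\frac n{n-2},\\[2pt]
\ep^{\frac{n-1}{n-2}}|\log\ep|^{-\frac1{n-2}}&\text{if }p_0=\frac n{n-2},\\[2pt]
\ep^{\frac{(n-2)p_0-1}{(n-2)p_0-2}}&\text{if }p_0<\frac n{n-2}.
\end{cases}
\end{equation}

\begin{Thm}\label{main}
Assume {\bf (a)} and \eqref{hyp}. For all small $\ep>0$, problem \eqref{eq} has a positive solution
\[
u_\ep=\sum_{i=1}^\kappa U_{\xi_{i,\ep},\delta_{i,\ep}}+o(1),\qquad
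v_\ep=\sum_{i=1}^\kappa V_{\xi_{i,\ep},\delta_{i,\ep}}+o(1).
\]
The remainders tend to zero in the norms of $W^{1,p^*}(\Omega)\cap L^{q+1}(\Omega)$ and $W^{1,q^*}(\Omega)\cap L^{p+1}(\Omega)$, respectively. Moreover, as $\ep\to0$,
\[
\xi_{i,\ep}\to\tilde\xi_i,\qquad \frac{\delta_{i,\ep}}{\delta(\ep)}\to\Lambda_i^*>0,\qquad
\frac{\dist(\xi_{i,\ep},\partial\Omega)}\ep\to t_i^*:=\frac{n\theta\,a(\tilde\xi_i)}{2\,\partial_\nu a(\tilde\xi_i)}.
\]
\end{Thm}

\begin{Rem}
This is \cite[Theorem 1.1]{GLP}, without the restriction $\max\{1,\frac{3+\sqrt{4n+1}}{2(n-2)}\}<p_0<q_0$. The statement printed there displays only the first rate in \eqref{rate}. For $p_0<\frac n{n-2}$, however, the construction in \cite{GLP} uses the third rate (see the choice of $\delta_{i,\ep}$ in its Section 2), and for $p_0=\frac n{n-2}$ the proof is omitted. We prove the theorem with the rates \eqref{rate}. All three express the single relation $U(\ep/\delta)\asymp\ep$.
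\end{Rem}

Since $\pi$ carries Lebesgue measure to a multiple of $a\,dx$ and $|\nabla(w\circ\pi)|=|\nabla w|\circ\pi$, Theorem \ref{main} gives the boundary layers at once.

\begin{Thm}
Let $D$ and $a$ be as in \eqref{D}, and assume {\bf (a)} and \eqref{hyp}. For small $\ep$, the pair $(u_\ep\circ\pi,v_\ep\circ\pi)$ is a positive solution of \eqref{LE}. It equals $\sum_i(U_{\xi_{i,\ep},\delta_{i,\ep}},V_{\xi_{i,\ep},\delta_{i,\ep}})\circ\pi+o(1)$ in $W^{1,p^*}(D)\times W^{1,q^*}(D)$, and so concentrates along the submanifolds $\pi^{-1}(\tilde\xi_i)\cong\mathbb S^{k_1}\times\dots\times\mathbb S^{k_m}$ of $\partial D$.
\end{Thm}

The proof rests on two observations. First, we take as unknowns the $\kappa$ rescaled pieces of $u^q$. They lie in one fixed weighted space on $\R^n$, and the fixed point map gains decay in that space. Local convergence to the limit problem therefore implies convergence in norm, and only the limit map has to be linearized. Second, every bounded set of unknowns gives pairs $(u,v)$ that are dominated pointwise by the bubbles. We can then pass to the limit in the Pohozaev identity by dominated convergence, however slowly the correction tends to zero. The boundary enters only through the flux $\int_{\partial\Omega}a\,\partial_\nu u\,\partial_\nu v$, whose limit is positive by Hopf's lemma.

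Several ingredients come from earlier work. Choi and Kim \cite{CK} write the system as one integral equation to obtain sharp decay, also for $p<1$. They then use a Pohozaev identity to exclude boundary blow-up of least energy solutions when $a\equiv1$. The limit profiles in our appendix are half-space versions of those in \cite{G,CK}. Solving the two equations in succession is the idea of the nonlinear projection in \cite{KP}. Weighted supremum norms are used for bubbling problems in \cite{DFM}. Removing Lagrange multipliers by local Pohozaev identities is the method of Peng, Wang and Yan \cite{PWY}; see \cite{GXY} for Hamiltonian systems. Applying Schauder's theorem to the correction and the parameters together is familiar from geometric gluing, as in \cite{K}.

Section 2 collects facts about the bubbles, and Section 3 sets up the fixed point problem. Section 4 compares it with its limit. Section 5 derives the equations for the parameters and proves Theorem \ref{main}. The flux is computed in the appendix. Apart from textbook results, we quote only Lemmas \ref{asym} and \ref{nondeg} and the Green function bounds \eqref{green}.

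\section{Properties of the bubbles}

Write $\jb y=1+|y|$, and let $K_0$ be the Newtonian potential in $\R^n$. Since \eqref{hyp} forces $p_0>\frac2{n-2}$, the number
\[
\gamma=\min\{n-2,\ (n-2)p_0-2\}
\]
is positive. Let $\ell(r)=\log(2+r)$ if $p_0=\frac n{n-2}$, and $\ell\equiv1$ otherwise.

\begin{Lem}[{\cite[Theorem 2]{HV}}]\label{asym}
The functions $r^{n-2}V(r)$ and $r^\gamma U(r)/\ell(r)$ have finite positive limits as $r\to\infty$.
\end{Lem}

\begin{Lem}[{\cite[Theorem 1 and Corollary 3]{FKP}}]\label{nondeg}
The solutions of
\begin{equation}\label{lin}
-\Delta\Psi=p_0V^{p_0-1}\Phi,\qquad -\Delta\Phi=q_0U^{q_0-1}\Psi\qquad\text{in }\R^n
\end{equation}
that tend to zero at infinity are the linear combinations of
\[
(\Psi_0,\Phi_0)=(y\cdot\nabla U+\sigma U,\ y\cdot\nabla V+\tau V),\qquad (\Psi_l,\Phi_l)=(\partial_lU,\partial_lV),\quad 1\le l\le n.
\]
\end{Lem}

If $p_0\le\frac n{n-2}$, then $\gamma=(p_0+1)\sigma$ and $\gamma q_0=n+2(p_0+1)$. Otherwise $\gamma q_0=(n-2)q_0\ge n+2$. So in all cases $\gamma>\sigma$, and Lemma \ref{asym} gives
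\begin{equation}\label{decay}
U^{q_0}\le C\jb y^{-n-2},\qquad V^{p_0}\le C\jb y^{-2}U,\qquad \int_{B_r}V^{p_0}\le Cr^{n-2}U(r)\quad(r\ge1).
\end{equation}
It also gives, for $R\ge1$ and $r>0$,
\begin{equation}\label{quot}
\frac{U(Rr)}{U(R)}\le Cr^{-\gamma}\ell(r),\qquad \frac{V(Rr)}{V(R)}\le Cr^{2-n}.
\end{equation}
As $R\to\infty$, these quotients tend to $r^{-\gamma}$ and $r^{2-n}$.

\begin{Lem}\label{pot}
For $l=0,1$,
\[
\int_{\R^n}\frac{\jb z^{-n-1}}{|y-z|^{n-2+l}}\,dz\le C\jb y^{-l}V(y),\qquad
\int_{\R^n}\frac{V^{p_0}(z)}{|y-z|^{n-2+l}}\,dz\le C\jb y^{-l}U(y).
\]
\end{Lem}

\begin{proof}
Let $b>2$. The regions $|z-y|<\jb y/2$ and $|z|>2\jb y$ contribute at most $C\jb y^{2-l-b}$ to $\int|y-z|^{2-n-l}\jb z^{-b}dz$. The rest contributes at most $C\jb y^{2-n-l}\int_{B_{2\jb y}}\jb z^{-b}dz$, and this bound absorbs the first. Now take $b=n+1$ and $b=(n-2)p_0$, and use \eqref{decay}.
\end{proof}

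By Liouville's theorem, $V=K_0U^{q_0}$ and $U=K_0V^{p_0}$. Lemma \ref{pot} then yields $\jb y|\nabla U|\le CU$ and $\jb y|\nabla V|\le CV$. Hence $|\Psi_l|\le CU$ and $|\Phi_l|\le CV$. By Liouville's theorem again,
\begin{equation}\label{intlin}
\Phi_l=K_0(q_0U^{q_0-1}\Psi_l),\qquad \Psi_l=K_0(p_0V^{p_0-1}\Phi_l),\qquad 0\le l\le n.
\end{equation}

\section{Function Spaces and Problem Setting}

Let $Lw=-a^{-1}\dv(a\nabla w)$, and let $K$ be the inverse of $L$ with zero boundary values. The operator $K$ preserves positivity. It maps $C(\overline\Omega)$ boundedly into $W^{2,r}(\Omega)$ for every $r<\infty$, hence compactly into $C^1(\overline\Omega)$. Since $a$ is Lipschitz and $\Omega$ is smooth, the kernel $G$ of $K$ satisfies
\begin{equation}\label{green}
0\le G(x,z)\le C|x-z|^{2-n},\qquad |\nabla_xG(x,z)|\le C|x-z|^{1-n};
\end{equation}
see \cite[Theorems 1.1 and 3.3]{GW}.

Fix a small $r_0>0$ and smooth functions $\chi_i\ge0$ on $\overline\Omega$ with $\sum_{i=1}^\kappa\chi_i=1$ and $\chi_i=1$ on $\overline\Omega\cap B_{2r_0}(\tilde\xi_i)$. The configuration space is
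\[
\Gamma=\big\{\lambda=(\zeta_i,t_i,\Lambda_i)_{i=1}^\kappa:\ \zeta_i\in\partial\Omega\cap B_{r_0}(\tilde\xi_i),\ t_i>0,\ \Lambda_i>0\big\}.
\]
For $\lambda\in\Gamma$ put
\[
\eta_i=\ep t_i,\qquad \xi_i=\zeta_i+\eta_i\nu(\zeta_i),\qquad \delta_i=\Lambda_i\delta(\ep),\qquad R_i=\frac{\eta_i}{\delta_i},\qquad y_i=\frac{x-\xi_i}{\delta_i}.
\]
From now on $\lambda$ ranges over a compact set $\Gamma_0\subset\Gamma$, all estimates and limits are uniform in $\lambda$, and $\ep$ is small. In particular $\dist(\xi_i,\partial\Omega)=\eta_i$. By \eqref{rate} and Lemma \ref{asym}, there is $c_0=c_0(n,p_0)>0$ with
\begin{equation}\label{UR}
R_i\to\infty,\qquad U(R_i)/\ep\to c_0(\Lambda_i/t_i)^\gamma .
\end{equation}
For $x\in\overline\Omega$, the logarithms of $\delta_i$, $U(y_i)$ and $V(y_i)$ are $O(|\log\ep|)$. Therefore
\begin{equation}\label{exps}
\delta_i^{\,p-p_0},\quad \delta_i^{\,q-q_0},\quad V(y_i)^{p-p_0},\quad U(y_i)^{q-q_0}\ \longrightarrow\ 1\quad\text{uniformly on }\overline\Omega.
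\end{equation}

We work in the Banach space
\[
X=\Big\{f\in C(\R^n):\ \|f\|:=\sup_y\jb y^{n+1}|f(y)|<\infty\Big\},
\]
which contains $f_*:=U^{q_0}$. Let $\phi=(\phi_i)\in X^\kappa$ with $\|\phi\|:=\max_i\|\phi_i\|\le1$, and put $f_i=f_*+\phi_i$. On $\overline\Omega$ define
\begin{equation}\label{ansatz}
F=\sum_{i=1}^\kappa\delta_i^{-\tau-2}f_i(y_i),\qquad v=KF,\qquad u=K|v|^p\ge0,\qquad E=F-u^q .
\end{equation}
Thus $Lu=|v|^p$ and $Lv=u^q+E$, and our aim is to achieve $E=0$. Set
\[
T_i(y)=\delta_i^{\tau+2}(\chi_iu^q)(\xi_i+\delta_iy),
\]
with $T_i(y)=0$ when $\xi_i+\delta_iy\notin\Omega$. This function is continuous because $u=0$ on $\partial\Omega$, and
\begin{equation}\label{E}
E=\sum_{i=1}^\kappa\delta_i^{-\tau-2}(f_i-T_i)(y_i).
\end{equation}
For fixed $\ep$, the map $(\lambda,\phi)\mapsto F\in C(\overline\Omega)$ is continuous and bounded, and the supports of the $T_i$ lie in a fixed ball. Hence $(\lambda,\phi)\mapsto u\in C^1(\overline\Omega)$ and $(\lambda,\phi)\mapsto T_i\in X$ are continuous maps with relatively compact range.

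\section{Comparison with the limit problem}

\subsection{Linear Problem}
The limit of the maps $T_i$ will be
\[
T_0f=\big(K_0|K_0f|^{p_0}\big)^{q_0},\qquad f\in X.
\]
It fixes $f_*$, and its formal derivative there is $T_0'h=q_0U^{q_0-1}K_0(p_0V^{p_0-1}K_0h)$.

The functions $\Psi_0,\dots,\Psi_n$ are linearly independent. We can therefore fix $Z_0,\dots,Z_n\in C_c(\R^n)$ such that $\big(\int Z_j\Psi_l\big)_{j,l}$ is the identity matrix. Let $\mathcal Z$ be their span.

\begin{Lem}\label{linear}
The operator $T_0'$ is compact on $X$, and for small $\|h\|$,
\begin{equation}\label{taylor}
\|T_0(f_*+h)-f_*-T_0'h\|\le C\|h\|^2.
\end{equation}
There is a bounded linear operator $S$ on $X$ such that $(I-T_0')Sh-h\in\mathcal Z$ for all $h\in X$.
\end{Lem}

\begin{proof}
Put $\Phi=K_0h$ and $\Psi=K_0(p_0V^{p_0-1}\Phi)$. Lemma \ref{pot} gives $|\Phi|\le C\|h\|V$ and $|\Psi|+|\nabla\Psi|\le C\|h\|U$. So $T_0'$ maps the unit ball to a locally equicontinuous family bounded by $C\jb y^{-n-2}$. Such a family is relatively compact in $X$.

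For small $\|h\|$ we have $|V+\Phi|^{p_0}=V^{p_0}+p_0V^{p_0-1}\Phi+O(\|h\|^2V^{p_0})$. Applying $K_0$ gives $U+\Psi+O(\|h\|^2U)$. Raising this to the power $q_0$ gives \eqref{taylor}.

If $h=T_0'h$, then $(\Psi,\Phi)$ is a decaying solution of \eqref{lin} and $h=-\Delta\Phi$. By Lemma \ref{nondeg}, $\dim\ker(I-T_0')\le n+1$. By the Fredholm alternative, the range of $I-T_0'$ is closed and has codimension at most $n+1$. On the other hand, \eqref{intlin} and Fubini's theorem give $\int\Psi_l\,T_0'h=\int\Psi_l\,h$ for all $h\in X$. Hence the range is exactly $\{h:\int h\Psi_l=0,\ 0\le l\le n\}$. Fix a closed complement of the kernel, and let $Sh$ be the preimage of $h-\sum_l(\int h\Psi_l)Z_l$ in this complement.
\end{proof}

\subsection{Nonlinear Problem}
The set $\Omega_i=\{y:\xi_i+\delta_iy\in\supp\chi_i\}$ contains $B_{R_i}$ and lies in $B_{C/\delta_i}$. On it define
\[
(\tilde u_i,\tilde v_i,\tilde F_i)(y)=(\delta_i^\sigma u,\ \delta_i^\tau v,\ \delta_i^{\tau+2}F)(\xi_i+\delta_iy).
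\]
With $L_r=-\Delta-r(\nabla\log a)(\xi_i+r\,\cdot)\cdot\nabla$, we have
\begin{equation}\label{resc}
L_{\delta_i}\tilde v_i=\tilde F_i,\qquad L_{\delta_i}\tilde u_i=\delta_i^{\tau(p_0-p)}|\tilde v_i|^p,\qquad
T_i=\delta_i^{\sigma(q_0-q)}\chi_i(\xi_i+\delta_i\,\cdot)\,\tilde u_i^{\,q}.
\end{equation}

\begin{Lem}\label{nonlinear}
For $\lambda\in\Gamma_0$ and $\|\phi\|\le1$, the following bounds hold in $\Omega_i$:
\begin{equation}\label{bounds}
|\tilde u_i|+\jb y|\nabla\tilde u_i|\le CU,\qquad |\tilde v_i|+\jb y|\nabla\tilde v_i|\le CV,\qquad |\tilde F_i-f_i|\le C\delta_i^{n+1}.
\end{equation}
Moreover,
\begin{gather}
\omega_\ep:=\sup_{i,\lambda,\phi}\|T_i-T_0f_i\|\to0\quad\text{as }\ep\to0,\label{omega}\\
(\tilde u_i,\tilde v_i)\to(U,V)\ \text{ in }C^1_{\rm loc}(\R^n)\quad\text{as }\ep+\|\phi\|\to0.\label{loc}
\end{gather}
\end{Lem}

\begin{proof}
Let $l\in\{0,1\}$. By \eqref{green} and Lemma \ref{pot},
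\[
|\nabla^lv|\le C\sum_j\delta_j^{-\tau-l}\jb{y_j}^{-l}V(y_j).
\]
Then $|v|^p\le C\sum_j\delta_j^{-\sigma-2}V^{p_0}(y_j)$ by \eqref{exps}, and the same two results give
\[
|\nabla^lu|\le C\sum_j\delta_j^{-\sigma-l}\jb{y_j}^{-l}U(y_j).
\]
The scales $\delta_j$ are comparable. On $\supp\chi_i$ we have $\jb{y_i}\le C/\delta_i$ and $\jb{y_j}\asymp1/\delta_i$ for $j\ne i$. So the $i$th term controls each sum there, and the terms of $F$ with $j\ne i$ contribute $O(\delta_i^{n+1})$ to $\tilde F_i$. This proves \eqref{bounds}.

Take any sequence of triples $(\ep,\lambda,\phi)$ with $\ep\to0$. The functions $\tilde v_i-K_0f_i$ are bounded by $CV$. By \eqref{resc} and \eqref{bounds}, their Laplacians tend to zero locally uniformly. Interior estimates make them precompact in $C^1_{\rm loc}(\R^n)$. Every limit is harmonic and vanishes at infinity, so it is zero. In view of \eqref{exps}, the same argument now applies to $\tilde u_i-K_0|K_0f_i|^{p_0}$, which is bounded by $CU$. Thus
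\[
\tilde v_i-K_0f_i\to0,\qquad \tilde u_i-K_0|K_0f_i|^{p_0}\to0\qquad\text{in }C^1_{\rm loc}(\R^n).
\]
With Lemma \ref{pot}, this gives \eqref{loc}. It also shows that $T_i-T_0f_i\to0$ locally uniformly. Both $T_i$ and $T_0f_i$ are bounded by $CU^{q_0}\le C\jb y^{-n-2}$, so the convergence holds in $X$. The sequence was arbitrary, and \eqref{omega} follows.
\end{proof}

\section{The Reduced Problem}

We test $E$ against the dilation and the translations of $u$. Define $P=(P_1,\dots,P_\kappa)$ by
\[
P_i(\lambda,\phi)=\bigg(\frac1\ep\int_\Omega\chi_iaE\Big((x-\xi_i)\cdot\nabla u+\frac{n}{q+1}u\Big),\ \int_\Omega\chi_iaE\,\nabla u\bigg)\in\R\times\R^n .
\]
For fixed $\ep$ this map is continuous. Put
\[
A=\int_{\R^n}\nabla U\cdot\nabla V=\int_{\R^n}U^{q_0+1}=\int_{\R^n}V^{p_0+1},\qquad
M_i=B\,a(\zeta_i)\Lambda_i^\gamma t_i^{-\gamma-1},
\]
where $B>0$ is the constant of Lemma \ref{flux}.

\begin{Prop}\label{reduced}
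As $\ep+\|\phi\|\to0$, uniformly for $\lambda\in\Gamma_0$,
\[
P_i(\lambda,\phi)\to Q_i(\lambda):=\Big(\theta A\,a(\zeta_i)-t_iM_i,\ \ M_i\,\nu(\zeta_i)-\frac{2A}n\nabla a(\zeta_i)\Big).
\]
\end{Prop}

\begin{proof}
We drop the index $i$ and set
\[
W=\nabla u\cdot\nabla v-\frac{|v|^pv}{p+1}-\frac{u^{q+1}}{q+1},\qquad d\mu=\chi a\,\partial_\nu u\,\partial_\nu v\,dS .
\]
Let $Y$ be a smooth vector field. Multiply $Lu=|v|^p$ by $aY\cdot\nabla v$ and $Lv=u^q+E$ by $aY\cdot\nabla u$. Adding and integrating by parts gives the Pohozaev identity (cf.\ \cite{M,V})
\begin{equation}\label{poh}
\int_\Omega aE\,Y\cdot\nabla u=\int_\Omega\Big[a\,(DY+DY^T)\nabla u\cdot\nabla v-W\dv(aY)\Big]+\int_{\partial\Omega}a\,\partial_\nu u\,\partial_\nu v\;Y\cdot\nu\,dS .
\end{equation}

Fix $s$ with $\frac\gamma{\gamma+1}<s<\min\{1,\gamma\}$. Since $\delta\le C\ep^{1+1/\gamma}$, we have $\delta^s=o(\ep)$. By \eqref{bounds}, \eqref{exps} and \eqref{decay}, on $\supp\chi$,
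\begin{equation}\label{density}
|\nabla u||\nabla v|+|v|^{p+1}+u^{q+1}\le C\delta^{-n}\jb y^{-n}U(y)\le C\delta^{-n}\jb y^{-n-s}.
\end{equation}
On $\supp\nabla\chi$ we have $\jb y\asymp1/\delta$. There the left side of \eqref{density} is $O(\delta^s)$, and so is $u|\nabla v|+|v||\nabla u|$. Hence all terms below that contain $\nabla\chi$ are $o(\ep)$. Also,
\[
\int_\Omega\chi|W||x-\xi|\le C\delta\int_{|y|\le C/\delta}\jb y^{1-n-s}dy\le C\delta^s=o(\ep).
\]
By \eqref{loc}, \eqref{density} and dominated convergence,
\begin{equation}\label{bulk}
\int_\Omega\chi a\nabla u\cdot\nabla v=A\,a(\zeta)+o(1),\qquad \int_\Omega\chi W\nabla a=\frac{2A}n\nabla a(\zeta)+o(1).
\end{equation}

Taking $Y=\chi e_l$ for $1\le l\le n$ in \eqref{poh}, we get
\begin{equation}\label{transl}
\int_\Omega\chi aE\,\nabla u=\int_{\partial\Omega}\nu\,d\mu-\int_\Omega\chi W\nabla a+o(\ep).
\end{equation}
Next take $Y=\chi(x-\xi)$, and add $\frac n{q+1}\int\chi aEu$ to both sides. Since $u^{q+1}+Eu=uLv$, the volume terms on the right add up to
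\[
\int_\Omega\chi a\Big[(2-n)\nabla u\cdot\nabla v+\frac n{p+1}vLu+\frac n{q+1}uLv\Big]+o(\ep).
\]
Both $\int\chi a\,vLu$ and $\int\chi a\,uLv$ equal $\int\chi a\nabla u\cdot\nabla v+o(\ep)$. Therefore
\begin{equation}\label{dil}
\int_\Omega\chi aE\Big((x-\xi)\cdot\nabla u+\frac{nu}{q+1}\Big)=\theta_\ep\int_\Omega\chi a\nabla u\cdot\nabla v+\int_{\partial\Omega}(x-\xi)\cdot\nu\,d\mu+o(\ep).
\end{equation}
To conclude, insert \eqref{theta}, \eqref{bulk} and Lemma \ref{flux} into \eqref{transl} and \eqref{dil}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
\emph{Step 1. The map $Q=(Q_i)$ has a non-degenerate zero.} Use $(\zeta_i,t_i,M_i)$ as coordinates on $\Gamma$, with $\zeta_i$ in a chart of $\partial\Omega$. The map $Q$ is $C^1$, and the second component of $Q_i$ is
\[
\Big(M_i-\frac{2A}n\partial_\nu a(\zeta_i)\Big)\nu(\zeta_i)-\frac{2A}n\nabla_{\partial\Omega}\,a(\zeta_i).
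\]
By {\bf (a)}, $Q$ vanishes at the point $\lambda^*\in\Gamma$ given by
\[
\zeta_i=\tilde\xi_i,\qquad M_i=\frac{2A}n\partial_\nu a(\tilde\xi_i)>0,\qquad t_i=t_i^*.
\]
Let $\Lambda_i^*$ be the corresponding value of $\Lambda_i$, and let $J=DQ(\lambda^*)$. Suppose $(\dot\zeta_i,\dot t_i,\dot M_i)_i\in\ker J$. The tangential part of the second component gives $\dot\zeta_i=0$, by {\bf (a)}. Its normal part then gives $\dot M_i=0$, and the first component gives $\dot t_i=0$. So $J$ is invertible. Choose for $\Gamma_0$ a closed coordinate ball centered at $\lambda^*$ on which
\begin{equation}\label{half}
|\lambda-\lambda^*-J^{-1}Q(\lambda)|\le\tfrac12|\lambda-\lambda^*| .
\end{equation}

\emph{Step 2. The fixed point.} Let $r_\ep=2\|S\|\omega_\ep$, which tends to zero. On the closed convex set $\Gamma_0\times\{\|\phi\|\le r_\ep\}$ consider the map
\[
(\lambda,\phi)\longmapsto\Big(\lambda-J^{-1}P(\lambda,\phi),\ \big(S(T_i-f_*-T_0'\phi_i)\big)_{i=1}^\kappa\Big).
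\]
It is continuous with relatively compact range, by Section 3 and Lemma \ref{linear}. For small $\ep$, its first component lies in $\Gamma_0$ by \eqref{half} and Proposition \ref{reduced}. Its second component has norm at most $\|S\|(\omega_\ep+Cr_\ep^2)\le r_\ep$, by \eqref{taylor}. Schauder's theorem gives a fixed point $(\lambda,\phi)$. By the defining property of $S$, it satisfies
\[
P(\lambda,\phi)=0,\qquad f_i-T_i=\sum_{j=0}^nc_{ij}Z_j
\]
for some numbers $c_{ij}$. Proposition \ref{reduced} gives $Q(\lambda)\to0$ as $\ep\to0$, so $\lambda\to\lambda^*$ by \eqref{half}. This proves the three limits in the theorem.

\emph{Step 3. The numbers $c_{ij}$ vanish.} The $Z_j$ have compact support, so \eqref{E} gives $\chi_iE=\delta_i^{-\tau-2}\sum_jc_{ij}Z_j(y_i)$. The equation $P_i=0$ thus reads
\[
\sum_{j=0}^nc_{ij}\int a(\xi_i+\delta_iy)Z_j\psi_l\,dy=0,\qquad 0\le l\le n,
\]
where $\psi_0=y\cdot\nabla\tilde u_i+\frac n{q+1}\tilde u_i$ and $\psi_l=\partial_l\tilde u_i$ for $l\ge1$. By \eqref{loc}, $\psi_l\to\Psi_l$ locally uniformly. The matrix of this linear system therefore tends to $a(\tilde\xi_i)$ times the identity. Hence all $c_{ij}$ vanish for small $\ep$, and $E=0$.

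Now $v=Ku^q$ with $u\ge0$, and $u\not\equiv0$ by \eqref{loc}. The strong maximum principle gives $v>0$, and then $u=Kv^p>0$. So $(u,v)$ is a positive solution of \eqref{eq}, and it is classical by elliptic regularity.

\emph{Step 4. The remainders.} Since $\gamma>\sigma$, we have $U\in L^{q_0+1}(\R^n)$ and $\jb y^{-1}U\in L^{p^*}(\R^n)$. By \eqref{bounds}, \eqref{loc} and dominated convergence,
\[
\|\tilde u_i-U\|_{L^{q_0+1}(\Omega_i)}+\|\nabla(\tilde u_i-U)\|_{L^{p^*}(\Omega_i)}\to0.
\]
These two norms are invariant under the rescaling. The same norms of $U_{\xi_j,\delta_j}$ on $\supp\chi_i$ tend to zero for $j\ne i$. So $w=u-\sum_jU_{\xi_j,\delta_j}$ tends to zero in $L^{q_0+1}(\Omega)$ and in $W^{1,p^*}(\Omega)$. Finally, $|w|\le\ep^{-C}$. Treating $|w|\le\ep$ and $|w|>\ep$ separately, we get $|w|^{q+1}\le\ep+C|w|^{q_0+1}$, so $\|w\|_{L^{q+1}(\Omega)}\to0$. The argument for $v$ is the same, using $n-2>\tau$.
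\end{proof}

\begin{Rem}
The proof also gives the sign-changing solutions of \cite[Remark 1.3]{GLP}. Given signs $s_i=\pm1$, put the factor $s_i$ in the $i$th term of $F$ and in the definitions of $\tilde u_i,\tilde v_i,\tilde F_i,T_i$. Use the odd powers $|v|^{p-1}v$ and $|u|^{q-1}u$ throughout, and likewise in $T_0$, which does not change near $f_*$. The other bubbles enter the estimates on $\supp\chi_i$ only through absolute values, so every step except positivity is unchanged.
\end{Rem}

\begin{Rem}
The exponents enter only through \eqref{theta} and the fact that $(|p-p_0|+|q-q_0|)\log\ep\to0$. Hence a tangential approach is covered as well. If $\theta=0$ and $(\alpha,\beta)\ne(0,0)$, then $\theta_\ep=\theta'\ep^2+o(\ep^2)$ with $\theta'>0$, and Theorem \ref{main} holds with $(\ep^2,\theta')$ in place of $(\ep,\theta)$.
\end{Rem}

\appendix
\section{The boundary flux}

Here $(u,v)$ is the pair \eqref{ansatz}, and we use only Sections 2--4.

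\begin{Lem}\label{flux}
Let $d\mu_i=\chi_ia\,\partial_\nu u\,\partial_\nu v\,dS$. There is $B=B(n,p_0)>0$ such that, with $M_i=Ba(\zeta_i)\Lambda_i^\gamma t_i^{-\gamma-1}$,
\[
\int_{\partial\Omega}\nu\,d\mu_i=M_i\,\nu(\zeta_i)+o(1),\qquad \frac1\ep\int_{\partial\Omega}(x-\xi_i)\cdot\nu\,d\mu_i=-t_iM_i+o(1)
\]
as $\ep+\|\phi\|\to0$, uniformly for $\lambda\in\Gamma_0$.
\end{Lem}

\begin{proof}
Drop the index $i$. It suffices to argue along sequences on which $\lambda$ converges. We choose coordinates so that $\nu(\zeta)\to e_n$.

Let $\rho\to\infty$, with either $\rho=R$ or $\rho=o(R)$. The domains $(\Omega-\xi)/(\delta\rho)$ converge, smoothly on bounded sets, to $H=\{z_n>-1\}$ in the first case and to $\R^n$ in the second. We use the following compactness principle for functions $w_\ep$ that vanish on the boundaries of these domains.

\smallskip
$(*)$ \emph{Suppose that $|w_\ep|+|z||\nabla w_\ep|\le C|z|^{-b}\ell(|z|)$ on $\Omega_i/\rho$, where $0<b\le n-2$. Suppose also that $L_{\delta\rho}w_\ep$ is locally uniformly bounded away from $z=0$ and tends to $h$ in distributions. Then $w_\ep$ converges to the unique solution of $-\Delta w=h$ in the limit domain that vanishes on its boundary and at infinity. The convergence is locally $C^1$ away from $0$, up to the boundary.}
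\smallskip

Indeed, interior and boundary $W^{2,r}$ estimates give such convergence along subsequences, after flattening the boundary. The bounds on $w_\ep$ and $\nabla w_\ep$ are integrable near $0$. So $w_\ep$ converges in $L^1_{\rm loc}$, and the first order term of $L_{\delta\rho}w_\ep$ tends to zero in $L^1_{\rm loc}$. The limit is unique by Weyl's lemma and the maximum principle.

\emph{Step 1. The limit of $v$.} Let $\hat v(z)=\tilde v(\rho z)/V(\rho)$. By \eqref{bounds} and \eqref{quot},
\begin{equation}\label{vhat}
|\hat v|+|z||\nabla\hat v|\le C|z|^{2-n},\qquad L_{\delta\rho}\hat v=\frac{\rho^2\tilde F(\rho z)}{V(\rho)}=O(|z|^{-n-1}).
\end{equation}
The function $L_{\delta\rho}\hat v$ differs from $-\Delta[V(\rho z)/V(\rho)]$ in $L^1(\Omega_i/\rho)$ by at most
\[
C\|\tilde F-f_*\|_{L^1(\Omega_i)}\le C(\|\phi\|+\delta).
\]
So it tends to the point mass $-\Delta|z|^{2-n}$. By $(*)$,
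\[
\hat v\to|z|^{2-n}\ \text{ if }\rho=o(R),\qquad \hat v\to g:=|z|^{2-n}-|z+2e_n|^{2-n}\ \text{ if }\rho=R.
\]
It follows that
\begin{equation}\label{neck}
\sup_{|y|\le R/\log R}|\tilde v(y)/V(y)-1|\to0.
\end{equation}
Indeed, for a bounded sequence of points $y$ we use \eqref{loc}. If $|y|\to\infty$, we take $\rho=|y|=o(R)$ and obtain $\tilde v(y)/V(y)=\hat v(y/|y|)\to1$.

\emph{Step 2. The limit of $u$.} From now on $\rho=R$, so $\delta\rho=\eta$. Let $\hat u(z)=\tilde u(Rz)/U(R)$. By \eqref{bounds}, \eqref{resc}, \eqref{exps}, \eqref{decay} and \eqref{quot},
\begin{equation}\label{uhat}
|\hat u|+|z||\nabla\hat u|\le C|z|^{-\gamma}\ell(|z|),\qquad
L_\eta\hat u=(1+o(1))\frac{R^2|\tilde v(Rz)|^p}{U(R)}=O\big(|z|^{-(n-2)p_0}\big).
\end{equation}
If $p_0<\frac n{n-2}$, the last bound is locally integrable. By Step 1, $L_\eta\hat u\to cg^{p_0}$ in $L^1_{\rm loc}(H)$, where $c=\lim R^2V^{p_0}(R)/U(R)>0$.

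If $p_0\ge\frac n{n-2}$, we compare $L_\eta\hat u$ with $-\Delta[U(Rz)/U(R)]$. By \eqref{neck}, their $L^1$ distance on a compact subset of $H\cap B_r$ is at most
\[
\frac1{R^{n-2}U(R)}\bigg(o(1)\int_{B_R}V^{p_0}+C\int_{R/\log R<|y|<rR}V^{p_0}\bigg).
\]
The last integral is $o(1)$ if $p_0>\frac n{n-2}$, and $O(\log\log R)$ if $p_0=\frac n{n-2}$. Since $R^{n-2}U(R)\asymp\ell(R)$, the distance tends to zero by \eqref{decay}. Hence $L_\eta\hat u\to-\Delta|z|^{2-n}$.

In both cases $(*)$ gives $\hat u\to w$, where $w$ depends only on $n$ and $p_0$. The functions $w$ and $g$ are nonzero and superharmonic in $H$, and they vanish on $\partial H$ and at infinity. By the maximum principle and Hopf's lemma, $\partial_nw>0$ and $\partial_ng>0$ on $\partial H$.

\emph{Step 3. The integrals.} Substituting $x=\xi+\eta z$ gives $(x-\xi)\cdot\nu/\ep=t\,z\cdot\nu$ and
\[
d\mu=R^{n-2}V(R)\,\frac{U(R)}{\eta}\;\chi a\,\partial_\nu\hat u\,\partial_\nu\hat v\,dS_z .
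\]
By \eqref{UR} and Lemma \ref{asym}, the factor in front of $\chi a$ equals $c_1\Lambda^\gamma t^{-\gamma-1}+o(1)$, where $c_1=c_1(n,p_0)>0$. On the rescaled boundary we have $|z|\ge1$, and \eqref{vhat} and \eqref{uhat} give
\[
\chi\,|z|\,|\partial_\nu\hat u\,\partial_\nu\hat v|\le C|z|^{1-n-\gamma}\ell(|z|).
\]
The part of this boundary inside $B_r$ has area at most $Cr^{n-1}$. Summing over dyadic annuli, we see that the region $|z|>r$ contributes $O(r^{-\gamma/2})$ to both quantities in the lemma, uniformly in $\ep$. On bounded sets we have $\nu\to e_n$, $z\cdot\nu\to-1$ and $\chi a=a(\zeta)+o(1)$, and the normal derivatives converge uniformly. The lemma follows with
\[
B=c_1\int_{\partial H}\partial_nw\,\partial_ng\,dS\in(0,\infty).\qedhere
\]
\end{proof}

\end{document}
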